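\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1.}}

\title{Convergence and Nonconvergence of Petviashvili's Method\\ for the Dirichlet Problem}
\author{Claude}
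\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Petviashvili's iteration for $\phi-\Delta\phi=|\phi|^{p-1}\phi$, with $p$ subcritical and Dirichlet conditions on an arbitrary bounded domain in $\R^d$. For every admissible stabilizing exponent, and for all initial data off a single hypersurface in $H^1_0$, the entire sequence converges to a solution of one sign. No nondegeneracy or boundary regularity is assumed. If $d=1$ or $p$ is an odd integer, the sequence converges for all nonzero data. For $d\ge3$ the condition on $p$ is sharp. For every other subcritical $p$ we construct a uniformly convex domain and a sequence of iterates whose limit set is a circle.
\end{abstract}

\section{Introduction}

Standing waves $e^{it}\phi(x)$ of the focusing nonlinear Schr\"odinger equation on a bounded region $\Omega\subset\R^d$ are obtained from
\begin{equation}\label{e:pde}
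\phi-\Delta\phi=|\phi|^{p-1}\phi,\qquad \phi:\Omega\to\R,\qquad \phi|_{\partial\Omega}=0.
\end{equation}
Petviashvili's method is a fixed point iteration for \eqref{e:pde} that stays away from the zero solution. In computations it converges from essentially any starting guess, and the limit has one sign. This paper examines how far those observations are theorems.

\subsection{Ground States and Excited States}

Let $H=H^1_0(\Omega)$, with inner product $\inner uv=\int\nabla u\cdot\nabla v+uv$ and norm $\norm\cdot$. Solutions of \eqref{e:pde} are the critical points of
\[
E(u)=\tfrac12\norm u^2-\tfrac1{p+1}F(u),\qquad F(u)=\int_\Omega|u|^{p+1}.
\]
Nontrivial solutions of least energy are ground states, and they have one sign. The other nontrivial solutions, among them all those that change sign, are excited states.

\subsection{Petviashvili's Method \& Related Algorithms}

The iteration, introduced in \cite{Pet}, is
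\begin{equation}\label{e:iter}
u_{n+1}=M[u_n]^\gamma(I-\Delta)^{-1}(|u_n|^{p-1}u_n),\qquad M[u]=\norm u^2/F(u).
\end{equation}
Local convergence under spectral hypotheses was proved by Pelinovsky and Stepanyants \cite{PS}; see also \cite{AD}. Olson, Shukla, Simpson and Spirn \cite{OSSS} obtained a global result. For convex $\Omega$ and $\gamma=p/(p-1)$, they showed that a subsequence of $(u_n)$ converges to a nontrivial solution. They also showed that the whole sequence converges if this solution satisfies a spectral condition. They left open whether the sequence is always Cauchy, and why it appears to select ground states.

Subsequential convergence is also known for nonlinear inverse iteration \cite{Erc}, which differs from \eqref{e:iter} only in its normalization. For a related normalized gradient scheme, \cite{LWZ} proves subsequential convergence, and full convergence near a nondegenerate ground state. Hong \cite{Hong} proved convergence for a regularized continuous time analogue of \eqref{e:iter} by means of the \L ojasiewicz inequality.

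\subsection{Main Results \& Relations to Other Work}

The following assumptions are in force throughout.

\begin{assumption}
$\Omega\subset\R^d$ is open, bounded and connected.
\end{assumption}
\begin{assumption}
$1<p<\infty$, and $p<\frac{d+2}{d-2}$ if $d\ge3$.
\end{assumption}
\begin{assumption}\label{a:gamma}
$1<\gamma<\frac{p+1}{p-1}$. Equivalently, $\alpha=p-\gamma(p-1)$ satisfies $|\alpha|<1$.
\end{assumption}

Assumption \ref{a:gamma} cannot be relaxed: if $\phi$ is a nontrivial solution and $t>0$, then $u_0=t\phi$ gives $u_n=t^{\alpha^n}\phi$.

\begin{theorem}[Global Convergence]\label{t:global}
There is a partition $H=\calB_+\cup\Sigma\cup\calB_-$, independent of $\gamma$, with $\calB_-=-\calB_+$ open and $0\in\Sigma$, such that the following hold.
\begin{enumerate}
\item If $u_0\in\calB_\pm$, then $\sum\norm{u_{n+1}-u_n}<\infty$, and $u_n$ converges in $H$ to a solution $\phi$ with $\pm\phi>0$.
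\item $\Sigma$ is a continuous graph of codimension one. More precisely, for every nonzero $e\ge0$ in $H$ there is a continuous $t_e:H\to\R$ such that $u+te$ lies in $\calB_+$, $\Sigma$ or $\calB_-$ according as $t>t_e(u)$, $t=t_e(u)$ or $t<t_e(u)$.
\item If $u_0\in\Sigma\setminus\{0\}$, then $(u_n)$ is precompact, and its limit points form a connected set of sign changing solutions. If $d=1$ or $p$ is an odd integer, the sequence converges.
\end{enumerate}
\end{theorem}

One would like to remove the restriction in the last sentence. For $d\ge3$ this is impossible, even on convex domains.

\begin{theorem}[Nonconvergence]\label{t:counter}
Let $d\ge3$, suppose that $p$ is not an odd integer, and let $k\ge2$ be an integer. There are a bounded, uniformly convex domain with $C^k$ boundary and a nonzero $u_0\in H$ such that, for every admissible $\gamma$, the set of limit points of $(u_n)$ is homeomorphic to a circle.
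\end{theorem}

\begin{corollary}
Let $d\ge3$. The iteration converges on every bounded convex domain in $\R^d$, for every $u_0\ne0$, if and only if $p$ is an odd integer, that is, if and only if $(d,p)=(3,3)$.
\end{corollary}

Convergence in Theorem \ref{t:global} rests on the \L ojasiewicz--Simon method \cite{Loj,Sim,Chill,AMA}. For odd $p$ its application is routine. For other powers and positive solutions it was developed in \cite{FS,AS}, on domains with at least $C^{1,1}$ boundary. We remove all boundary regularity. The description of $\Sigma$ is modelled on the unordered invariant hypersurfaces of monotone dynamical systems \cite{Tak}. That theory does not apply directly, because \eqref{e:iter} does not preserve order.

Nonconvergent gradient trajectories are known in finite dimensions \cite{PdM}, and for heat equations with a specially designed nonlinearity $f(x,u)$ \cite{PR,PSim}. In Theorem \ref{t:counter} the equation is fixed and only the domain may be chosen. We prescribe a reduced energy by inverting a Radon type transform within a Nash--Moser scheme \cite{Mos}, in the spirit of Guillemin's construction of Zoll surfaces \cite{Gui}.

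\subsection{Outline}

Section \ref{s:prelim} collects basic properties of the iteration. Section \ref{s:local} proves the gradient inequality, and Section \ref{s:global} proves Theorem \ref{t:global}. The examples of Theorem \ref{t:counter} are built in Section \ref{s:examples}. Open questions are listed in Section \ref{s:disc}.

\section{Preliminary Results}\label{s:prelim}

Write
\[
\calL=I-\Delta,\qquad N(t)=|t|^{p-1}t,\qquad Tu=\calL^{-1}N(u),\qquad u^\pm=\max(\pm u,0).
\]
We use the following standard facts. The kernel of $\calL^{-1}$ is nonnegative and is dominated by the corresponding kernel on $\R^d$. Hence $\calL^{-1}1\le1$, and $\calL^{-1}:L^q\to L^{\tilde q}$ is bounded when $0\le1/q-1/\tilde q<2/d$. By the usual bootstrap, solutions of \eqref{e:pde} are bounded. If $0\le f\not\equiv0$, then $\calL^{-1}f$ has positive essential infimum on each compact subset of $\Omega$.

The map $T:H\to H$ is $C^1$, compact, odd, order preserving and homogeneous of degree $p$. We have $\nabla F=(p+1)T$ and $\nabla E=I-T$. The derivative $T'(u)=\calL^{-1}(p|u|^{p-1}\,\cdot)$ is compact, self-adjoint and nonnegative.

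For $u_0\ne0$ put
\[
v_n=u_n/\norm{u_n},\qquad F_n=F(v_n),\qquad w_n=F_n^{-1/(p-1)}v_n .
\]
Then $v_{n+1}=Tv_n/\norm{Tv_n}$ and $M[w_n]=1$. These sequences do not depend on $\gamma$. Monotonicity of $F_n$ appears in \cite{OSSS}. The convexity argument used below to sharpen it is that of the generalized power method \cite{JNRS}.

\begin{proposition}\label{p:basic}
Let $u_0\ne0$.
\begin{enumerate}
\item $F_n\le\norm{Tv_n}\le F_{n+1}$, and $F_n\to F_\infty\in(0,\infty)$.
\item There are $c,C>0$, depending on $u_0$, such that
\begin{equation}\label{e:descent}
E(w_n)-E(w_{n+1})\ge c\norm{v_{n+1}-v_n}^2,\qquad \norm{\nabla E(w_n)}\le C\norm{v_{n+1}-v_n}.
\end{equation}
\item The sequence $\norm{u_n}$ has bounded variation. Also $\norm{u_n-w_n}\to0$ and $\norm{u_{n+1}-u_n}\to0$.
\item $(u_n)$ is precompact, and its limit points form a connected set of nontrivial solutions.
\end{enumerate}
\end{proposition}

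\begin{proof}
\step1 Convexity of $F$ gives
\begin{equation}\label{e:convex}
F_{n+1}-F_n\ge(p+1)\inner{Tv_n}{v_{n+1}-v_n}=\tfrac{p+1}2\norm{Tv_n}\,\norm{v_{n+1}-v_n}^2 .
\end{equation}
By the Cauchy--Schwarz and H\"older inequalities,
\[
F_n=\inner{Tv_n}{v_n}\le\norm{Tv_n}=\int N(v_n)v_{n+1}\le F_n^{\frac p{p+1}}F_{n+1}^{\frac1{p+1}}\le F_{n+1}.
\]
The Sobolev inequality bounds $F_n$, so part 1 holds.

Since $E(w_n)=\frac{p-1}{2(p+1)}F_n^{-2/(p-1)}$, the first inequality of \eqref{e:descent} follows from \eqref{e:convex}. For the second, note that $\nabla E(w_n)=F_n^{-p/(p-1)}(F_nv_n-Tv_n)$, and that
\[
\norm{F_nv_n-Tv_n}=\operatorname{dist}(Tv_n,\R v_n)\le\norm{Tv_n}\,\norm{v_{n+1}-v_n}.
\]

\step2 The amplitudes obey
\[
\log\norm{u_{n+1}}=\alpha\log\norm{u_n}+b_n,\qquad b_n=\log\norm{Tv_n}-\gamma\log F_n .
\]
By part 1, $b_n$ has bounded variation. Since $|\alpha|<1$, so does $\log\norm{u_n}$. Passing to the limit and using $1-\alpha=(\gamma-1)(p-1)$, we find $\norm{u_n}\to F_\infty^{-1/(p-1)}$. Also $\norm{v_{n+1}-v_n}\to0$ by \eqref{e:convex}. This proves part 3.

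Compactness of $T$ makes $(v_n)$ precompact. Each limit point $v$ satisfies $Tv=F_\infty v$, so $F_\infty^{-1/(p-1)}v$ is a solution. Finally, a precompact sequence whose increments tend to zero has a connected limit set.
\end{proof}

\section{Local Analysis}\label{s:local}

\begin{proposition}\label{p:loj}
Let $\phi$ be a solution, and suppose that $\phi>0$ or that $p$ is an odd integer. There are $\kappa\in(0,\frac12]$ and $C$ such that, for all $u$ in an $H$-neighborhood of $\phi$,
\begin{equation}\label{e:loj}
|E(u)-E(\phi)|^{1-\kappa}\le C\norm{\nabla E(u)}.
\end{equation}
\end{proposition}

Put $K=T'(\phi)$. For $\phi>0$ we work in
\[
\calX=\{u\in H:u/\phi\in L^\infty\},\qquad\norm u_\calX=\norm u+\norm{u/\phi}_{L^\infty}.
\]
The next lemma takes the place of boundary regularity. Its decomposition by level sets is in the spirit of \cite{CM}.

\begin{lemma}\label{l:X}
Let $\phi>0$. If $u\in H$ and $u-Ku\in\calX$, then $u\in\calX$.
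\end{lemma}

\begin{proof}
For $a>0$ let $w=\calL^{-1}1_{\{\phi>a\}}$. Since $w\le1$, the function $(w-\phi/a)^+\in H$ vanishes where $\phi>a$. Therefore
\[
\norm{(w-\phi/a)^+}^2=\int(1_{\{\phi>a\}}-\phi^p/a)(w-\phi/a)^+\le0,
\]
and $w\le\min(1,\phi/a)$. For $q>0$ with $q\ne1$, the layer cake formula now gives
\[
\calL^{-1}\phi^q\le\int_0^{\sup\phi}qa^{q-1}\min(1,\phi/a)\,da\le C_q\,\phi^{\min(q,1)}.
\]
Thus $K\phi^s\le C\phi^{\min(s+p-1,1)}$ for $s\ge0$, with an arbitrarily small loss in the exponent when $s+p-1=1$. It follows that $K^j1\le C\phi$ for large $j$. A large power of $K$ also maps $H$ into $L^\infty$. Hence $K^jH\subset\calX$ for some $j$.

Since $K\phi=p\phi$ and $K$ preserves order, $K\calX\subset\calX$. We conclude by writing $u=K^ju+\sum_{i<j}K^i(u-Ku)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:loj}]
Let $\Pi$ be the orthogonal projection onto the finite dimensional space $V=\ker(I-K)$. Set $G(u)=\nabla E(u)+\Pi(u-\phi)$. Then $G'(\phi)=I-K+\Pi$ is invertible on $H$, so $G$ has a local $C^1$ inverse $\Psi$.

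We claim that $f=E\circ\Psi|_V$ is analytic near $0$. For odd $p$ this is immediate, because $E$ is a continuous polynomial. For $\phi>0$, the binomial series for $\phi^p(u/\phi)^p$ and $\phi^{p+1}(u/\phi)^{p+1}$, together with $\calL^{-1}\phi^p=\phi$, show that $T:\calX\to\calX$ and $E:\calX\to\R$ are analytic near $\phi$. By Lemma \ref{l:X}, $V\subset\calX$ and $I-K+\Pi$ is bijective on $\calX$. So $G$ has an analytic local inverse in $\calX$. It agrees with $\Psi$ on a neighborhood of $0$ in $V$, which proves the claim.

Given $u$ near $\phi$ in $H$, put $\xi=\Pi(u-\phi)$. Then
\[
\norm{u-\Psi(\xi)}\le C\norm{G(u)-\xi}=C\norm{\nabla E(u)}.
\]
Since $\nabla E$ is locally Lipschitz, we obtain $|\nabla f(\xi)|\le C\norm{\nabla E(u)}$ and $|E(u)-f(\xi)|\le C\norm{\nabla E(u)}^2$. \L ojasiewicz's inequality for analytic functions \cite{Loj} gives $|f(\xi)-f(0)|^{1-\kappa}\le C|\nabla f(\xi)|$ near $0$, for some $\kappa\in(0,\frac12]$. Together these imply \eqref{e:loj}.
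\end{proof}

\begin{corollary}\label{c:conv}
If $p$ is an odd integer, or if $(u_n)$ has a limit point of one sign, then $\sum\norm{u_{n+1}-u_n}<\infty$.
\end{corollary}

\begin{proof}
Let $\phi$ be a limit point at which \eqref{e:loj} holds. Then $e_n=E(w_n)-E(\phi)$ decreases to $0$. Whenever $w_n$ is in the neighborhood of Proposition \ref{p:loj} and $e_n>0$, \eqref{e:descent} and \eqref{e:loj} give
\[
e_n^\kappa-e_{n+1}^\kappa\ge\kappa e_n^{\kappa-1}(e_n-e_{n+1})\ge c\norm{v_{n+1}-v_n}.
\]
If $e_n=0$, then $v_n$ is constant from that index on.

Start at an index where $\norm{w_n-\phi}$, $e_n$ and $F_\infty-F_n$ are all small. Summing the inequality shows, by induction, that $w_n$ never leaves the neighborhood and that $\sum\norm{v_{n+1}-v_n}<\infty$. Now apply part 3 of Proposition \ref{p:basic}.
\end{proof}

\section{Global Convergence}\label{s:global}

Let $\calB_+$ be the set of $u_0\ne0$ whose iterates have a nonnegative limit point. By Corollary \ref{c:conv}, these iterates converge to a positive solution. Put $\calB_-=-\calB_+$ and $\Sigma=H\setminus(\calB_+\cup\calB_-)$. The three sets are disjoint, invariant under positive scalar multiples, and independent of $\gamma$.

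\subsection{Nonlinear Estimates}

The first estimate is familiar from the theory of sign changing critical points \cite{BLW}.

\begin{lemma}\label{l:open}
$\calB_+$ is open and contains every nonzero $u_0\ge0$.
\end{lemma}

\begin{proof}
We have $\norm{(Tu)^-}^2=-\int N(u)(Tu)^-\le\int(u^-)^p(Tu)^-$. Hence $\norm{(Tu)^-}\le C_0\norm{u^-}^p$, where $C_0$ depends only on $\Omega$ and $p$. By Proposition \ref{p:basic}, the numbers $\kappa_n=C_0\norm{v_n^-}^{p-1}/F_n$ satisfy $\kappa_{n+1}\le\kappa_n^p$. So $u_0\in\calB_+$ if and only if $\kappa_n<1$ for some $n$. This is an open condition on $u_0$.
\end{proof}

\begin{lemma}\label{l:order}
If $u\le v$ and $u\ne v$, then $u\in\calB_-$ or $v\in\calB_+$.
\end{lemma}

\begin{proof}
Suppose not. Then $u,v\ne0$ by Lemma \ref{l:open}. We use the unnormalized iterates $U_n=T^nu$ and $V_n=T^nv$, which satisfy $U_n\le V_n$.

\step1 Let $\tau_n=\norm{T(U_n/\norm{U_n})}$. By Proposition \ref{p:basic} with $u_0=u$, $\tau_n\to F_\infty$. From $\norm{U_{n+1}}=\tau_n\norm{U_n}^p$ we get
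\[
\log\norm{U_n}=p^n\ell(u)-\sum_{j\ge0}p^{-j-1}\log\tau_{n+j},\qquad \ell(u)=\log\norm u+\sum_{j\ge0}p^{-j-1}\log\tau_j .
\]
The analogous formula holds for $V_n$. Since $u\notin\calB_-$ and $v\notin\calB_+$, compactness gives $\norm{U_n^+}_{L^2}\ge c\norm{U_n}$ and $\norm{V_n^-}_{L^2}\ge c\norm{V_n}$ for large $n$. Therefore $U_n^+\le V_n^+$ forces $\ell(u)\le\ell(v)$, while $V_n^-\le U_n^-$ forces $\ell(v)\le\ell(u)$.

After multiplying $u$ and $v$ by the same positive constant, we may assume that $\ell(u)=\ell(v)=0$. Both sequences are then bounded, and $\norm{U_n-w_n}\to0$. In particular $\norm{U_{n+1}-U_n}\to0$, and the limit points of $(U_n)$ form a compact set $\mathcal Z$ of solutions with $\phi^+\ne0$.

\step2 For $\phi\in\mathcal Z$ we have $\norm{\phi^+}^2=\int(\phi^+)^{p+1}>0$. Since $p>1$ and $\mathcal Z$ is compact, there is a compact $\calC\subset\Omega$ such that
\begin{equation}\label{e:rayleigh}
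p\int_\calC(\phi^+)^{p+1}>\norm{\phi^+}^2\qquad\text{for all }\phi\in\mathcal Z .
\end{equation}
Let $D_n=V_n-U_n$ and $m_n=\operatorname{ess\,inf}_\calC D_n$. For $n\ge1$ the numbers $m_n$ are positive and bounded. Because $N$ is increasing, and convex on $[0,\infty)$,
\begin{equation}\label{e:Dn}
D_{n+1}\ge\calL^{-1}\big(p(U_n^+)^{p-1}D_n\big).
\end{equation}

Fix $\phi\in\mathcal Z$. By \eqref{e:rayleigh}, the largest eigenvalue of $\calL^{-1}(p(\phi^+)^{p-1}1_\calC\,\cdot)$ exceeds $1$. It has a nonnegative eigenfunction $e$, which is bounded, and bounded away from zero on $\calC$. The map $U\mapsto\min(U^+,\sup\phi)^{p-1}$ is continuous from $H$ to every $L^q$ with $q<\infty$, and $\calL^{-1}:L^q\to L^\infty$ is bounded for large $q$. Hence there are $\mu>1$ and a neighborhood $\mathcal N$ of $\phi$ such that
\[
\calL^{-1}\big(p(U^+)^{p-1}1_\calC\,e\big)\ge\mu e\quad\text{on }\calC,\qquad U\in\mathcal N .
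\]
With \eqref{e:Dn}, this gives a constant $c_\phi>0$ for which
\begin{equation}\label{e:growth}
m_{n+k}\ge c_\phi\,\mu^km_n\qquad\text{whenever }U_n,\dots,U_{n+k}\in\mathcal N .
\end{equation}

\step3 Since $m_n$ is positive and bounded, for each $k$ there are arbitrarily large $n$ with $m_{n+k}\le2m_n$. Choose such an $n_k\ge k$ for which also $\norm{U_{n_k+j}-U_{n_k}}\le1/k$ for $j\le k$. Along a subsequence, $U_{n_k}\to\phi\in\mathcal Z$. For large $k$ in this subsequence, \eqref{e:growth} gives $c_\phi\mu^k\le2$, which is false.
\end{proof}

\subsection{Global Convergence}

\begin{proof}[Proof of Theorem \ref{t:global}]
Part 1 is Corollary \ref{c:conv}.

For part 2, the sets $\calB_\pm$ are open cones containing $\pm e$. So $u+te\in\calB_\pm$ when $\pm t$ is large. Since the line is connected, $u+t_ee\in\Sigma$ for some $t_e$. By Lemma \ref{l:order}, larger values of $t$ give points of $\calB_+$ and smaller values give points of $\calB_-$. Continuity of $t_e$ in $u$ follows from the openness of $\calB_\pm$.

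Part 3 follows from Proposition \ref{p:basic} and Corollary \ref{c:conv}, except for the case $d=1$. In that case, a nontrivial solution with $\max|\phi|=A$ has consecutive zeros at distance
\[
2\int_0^1\Big(\tfrac2{p+1}A^{p-1}(1-s^{p+1})-(1-s^2)\Big)^{-1/2}ds .
\]
This is strictly decreasing in $A$, and it must equal $|\Omega|/j$ for an integer $j$. So there are only countably many solutions, and a connected set of them is a point.
\end{proof}

\subsection{Tendency to the Ground State}

\begin{corollary}\label{c:ground}
If \eqref{e:pde} has only one positive solution, then $u_n$ converges to a ground state exactly when $u_0\notin\Sigma$.
\end{corollary}

This is immediate, since ground states exist and have one sign. The hypothesis holds on intervals, by the formula above, and on balls \cite{BN,Kwong}.

\section{Examples of Nonconvergence}\label{s:examples}

In this section $d\ge3$ and $p$ is not an odd integer. We start from a $(d-1)$-parameter family of sign changing solutions on a ball, related by rotations. Perturbing the boundary produces a reduced energy on this family. We show that, locally, the reduced energy can be made equal to a constant plus a small multiple of any given smooth function. The reason is that the normal derivative of a solution is singular where the nodal surface meets the boundary, and this singularity moves with the parameters. We then choose a reduced energy with a spiral valley.

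The substitution $u\mapsto\lambda^{1/(p-1)}u(\sqrt\lambda\,\cdot)$ turns \eqref{e:iter} on $\sqrt\lambda\,\Omega$ into the same iteration on $\Omega$ with $\lambda-\Delta$ in place of $I-\Delta$. So we now take $\calL=\lambda-\Delta$, modify $\norm\cdot$, $E$, $M$ and $T$ accordingly, and work near the unit ball $B$. We write $x=(x',x_d)$. Unless a variable is named, \emph{odd} and \emph{even} refer to $x\mapsto-x$. Fix $0<\beta<\min(1,p-1)$.

\subsection{A Family of Solutions on the Ball}

Given a solution $\phi$, let $\calH=\calL-p|\phi|^{p-1}$, and let $Q$ be the quadratic form of $\calH$.

\begin{lemma}\label{l:ball}
For some $\lambda>0$ there is a solution $\phi\in C^{3,\beta}(\bar B)$ with the following properties.
\begin{enumerate}
\item $\phi$ depends only on $(|x'|,x_d)$ and is odd in $x_d$. The quotient $\phi/(x_d(1-|x|^2))$ is positive on $\bar B$.
\item For $i<d$, the function $\psi_i=x_i\partial_d\phi-x_d\partial_i\phi\in\ker\calH$ has the sign of $x_i$ in $B$.
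\item $Q(\psi)>0$ for every nonzero odd $\psi\in H^1_0(B)$ orthogonal to $\phi,\psi_1,\dots,\psi_{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B^+=B\cap\{x_d>0\}$, and let $S(\lambda)$ be the minimum of $J_\lambda(u)=\norm u^2/\norm u_{L^{p+1}}^2$ on $H^1_0(B^+)$. Let $\phi$ be a positive minimizer, scaled to solve the equation and extended oddly in $x_d$. It is $C^{3,\beta}$ by Schauder theory, and axisymmetric by the method of moving planes \cite{BN}. By minimality, $Q\ge0$ on the orthogonal complement of $\phi$ in $H^1_0(B^+)$.

In Steps 1--3 we choose $\lambda$ so that $\calH$ has no axisymmetric kernel in $H^1_0(B^+)$. There $\psi\ne0$ denotes an element of that kernel.

\step1 \emph{If $\lambda$ is large, $\psi$ takes both signs on the axis.} Let $\lambda\to\infty$ and undo the scaling. The functions $\phi$ then form a minimizing sequence for $J_1$ on $\R^d$. By \cite{Lions}, a subsequence converges in $H^1(\R^d)$, after translation, to the positive radial solution $\phi_\infty$. By symmetry the translations can be taken along the axis, and the translated domains exhaust $\R^d$.

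Normalize $\norm\psi^2=p\int\phi^{p-1}\psi^2=1$. The second integral passes to the limit. So a subsequence of the functions $\psi$ converges, weakly and locally uniformly, to a nonzero axisymmetric element of the kernel at $\phi_\infty$. That kernel is spanned by the $\partial_i\phi_\infty$ \cite{Wei,Kwong}. The limit is therefore a nonzero multiple of $\partial_d\phi_\infty$, which proves the claim.

\step2 The function $S$ is concave. Fix a large $\lambda$ at which it is twice differentiable. We show that $\int_{B^+}\phi\psi=0$. Since $\int_{B^+}\phi^p\psi=0$ and $Q(\psi)=0$,
\[
S(\lambda+\delta)\le J_{\lambda+\delta}(\phi+t\psi)=S(\lambda)+o(t^2)+\delta\big(c_0+c_1t+O(t^2)\big),
\]
where $c_1$ is a positive multiple of $\int_{B^+}\phi\psi$. Take $t=A\delta$ and add the inequalities for $\pm\delta$. This gives $S''(\lambda)\le2Ac_1$ for every real $A$, so $c_1=0$.

\step3 We have $\calH\partial_d\phi=0$ and $\calH(x\cdot\nabla\phi+\frac2{p-1}\phi)=-2\lambda\phi$. By Green's formula and Step 2,
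\begin{equation}\label{e:poho}
\int_{\partial B^+}(bx-ae_d)\cdot\nu\;\partial_\nu\phi\,\partial_\nu\psi=0\qquad\text{for all }a,b\in\R .
\end{equation}
The first factor equals $b-ax_d$ on the hemisphere and $a$ on the flat face. Also $\partial_\nu\phi<0$ away from their common edge.

Consider the meridian quarter disc, and the part of its boundary that runs from the pole through the corner to the center. Since $\psi$ is a second eigenfunction of $\calH$, Courant's theorem shows that $\{\psi>0\}$ and $\{\psi<0\}$ are connected. Both meet the axis, by Step 1. Hence $\partial_\nu\psi$ cannot take alternating signs at three successive points of this boundary curve. Indeed, a path joining the outer two points inside one nodal domain would separate the middle point from the axis.

So there is a point $P$ of the curve such that, up to the sign of $\psi$, $\partial_\nu\psi\le0$ before $P$ and $\partial_\nu\psi\ge0$ after $P$. Take $(a,b)=(1,P_d)$ if $P$ lies on the circular part, and $(a,b)=(0,1)$ otherwise. The integrand in \eqref{e:poho} then has one sign, so $\partial_\nu\psi=0$ on the hemisphere. Unique continuation gives $\psi=0$, a contradiction.

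\step4 Let $\mathcal O=B^+\cap\{x_1>0\}$. Odd reflection in $x_1$ shows that $Q\ge0$ on $H^1_0(\mathcal O)$. The function $\psi_1$ is nonnegative on $\partial\mathcal O$ and positive inside the face $x_d=0$. Thus $\psi_1^-\in H^1_0(\mathcal O)$ and $Q(\psi_1^-)=0$. If $\psi_1^-$ were nonzero, it would be a first eigenfunction, hence positive throughout $\mathcal O$. This is impossible near that face.

Since $\psi_1$ is even in $x_d$, the strong maximum principle gives $\psi_1>0$ in $B\cap\{x_1>0\}$. This is part 2. Part 1 follows from Hopf's lemma, applied to $\phi$ away from the edge and to $\psi_1$ at the point $e_1$.

Finally, expand an odd function in spherical harmonics in $x'/|x'|$. The axisymmetric component is odd in $x_d$, so it is covered by Steps 1--3. The function $\psi_1$ is the first Dirichlet eigenfunction of $\calH$ on $B\cap\{x_1>0\}$. Hence $Q\ge0$ in degree one, with kernel spanned by the $\psi_i$. Higher degrees strictly increase the angular term of $Q$. This proves part 3.
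\end{proof}

\subsection{The Reduced Energy}

For a small even function $h\in C^3(\partial B)$, let
\[
\Theta_h(x)=\big(1+\chi_0(|x|)\,h(x/|x|)\big)x,\qquad\Omega_h=\Theta_h(B).
\]
Here $\chi_0$ is smooth, vanishes on $[0,3/4]$, and has $\chi_0(1)=1$. We pull everything back to $B$ by $\Theta_h$. This gives a metric $g$, an operator $\calL_h=\lambda-\Delta_g$ and an energy $E_h$. From now on we restrict to odd functions, a class preserved by the iteration.

For $i<d$, let $Z_i$ be $x_i$ times a fixed smooth nonnegative function of $(|x'|,|x_d|)$ supported in $\{|x|<3/4,\ |x_d|>1/4\}$. By Lemma \ref{l:ball} we can normalize it so that $\int Z_i\psi_j=\delta_{ij}$. Also $\int Z_i\phi=0$. For $\xi\in\R^{d-1}$ consider
\begin{equation}\label{e:LS}
\calL_hu-N(u)=c\cdot Z,\qquad\int uZ=\xi,\qquad u|_{\partial B}=0 .
\end{equation}
At $h=0$, the linearization in $(u,c)$ about $(\phi,0)$ is Fredholm of index zero, and it is injective by Lemma \ref{l:ball}. So for small $(h,\xi)$ there is a solution $(u_{h,\xi},c)$, locally unique in $H^1_0\times\R^{d-1}$. It is a $C^1$ function of $(h,\xi)$ with values in $C^{2,\beta}\times\R^{d-1}$.

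The reduced energy is $f_h(\xi)=E_h(u_{h,\xi})$. By \eqref{e:LS}, $\nabla_\xi f_h=c$, and the derivative in $h$ is $Df_h=(\partial_hE_h)(u_{h,\xi})$. In particular $f$ is $C^2$ in $(h,\xi)$. Since $\Theta_h$ is the identity on the support of $Z$, Hadamard's formula holds in its usual form:
\begin{equation}\label{e:hadamard}
Df_h[\dot h](\xi)=-\frac12\int_{\partial\Omega_h}|\nabla u_{h,\xi}|^2\,\dot h\;\frac x{|x|}\cdot\nu\,dS .
\end{equation}
For $h=0$, the function $u_{0,\xi}$ is the rotation of $\phi$ whose axis is $(\xi,1)+O(|\xi|^2)$, and $f_0$ is constant. Let $D_\rho=\{|\xi|\le\rho\}$.

\begin{proposition}\label{p:prescribe}
Let $k$ be a large integer, and then let $\rho>0$ be small. For every $\Upsilon\in C^\infty(D_\rho)$ there are even functions $h$, arbitrarily small in $C^k$, such that $f_h=f_0+\delta\Upsilon$ on $D_\rho$ for some $\delta>0$.
\end{proposition}

The proof occupies the next two subsections. It needs some bookkeeping for high derivatives. Fix standard smoothing operators $S_\Lambda$ on $\partial B$, for $\Lambda\ge1$, that preserve evenness and satisfy
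\begin{equation}\label{e:smoothing}
\norm{S_\Lambda h}_{C^j}\le A_j\Lambda^{(j-k)^+}\norm h_{C^k}\quad(j\ge0),\qquad
\norm{h-S_\Lambda h}_{C^3}\le A_j\Lambda^{3-j}\norm h_{C^j}\quad(j\ge3).
\end{equation}
Let $\calK_\Lambda$ be the set of smooth even $\bar h$ with $\norm{\bar h}_{C^j}\le A_j\Lambda^{(j-k)^+}$ for all $j$. We consider $h=\eps\bar h$ with $\bar h\in\calK_\Lambda$, and we treat $\eps$ as a small parameter.

A function, or a map between Banach spaces, is called \emph{regular} in certain variables if its derivatives of each order $j\ge0$ in those variables are bounded by
\[
C_j\Lambda^{(j-k+r)^+}.
\]
Here $C_j$ is independent of $\bar h$, of $\Lambda$ and of the remaining variables. The integer $r$ depends only on $d$ and $p$. It will be increased finitely many times, and $k$ is large compared with its final value.

Products and compositions of regular maps are regular. This follows from the Leibniz and Fa\`a di Bruno formulas and the inequality
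\[
(l-k')^++\sum_{i=1}^l(j_i-k')^+\le\Big(\sum_{i=1}^lj_i-k'\Big)^+\qquad(j_i\ge1,\ k'\ge1).
\]
By induction on the order, the same holds for implicit functions whose linearization has a uniformly bounded inverse. Taking a fixed number of derivatives only increases $r$.

\subsection{The Singularity at the Boundary}

On $\bar B\cap\{|x_d|\le1/4\}$ we use the coordinates $x=(\sqrt{1-s^2}\,z,s)$, where $|z|\le1$. Near the boundary we write $z=(1-y)\theta$ with $\theta\in S^{d-2}$.

Since $N$ is not smooth, $u=u_{h,\xi}$ cannot simply be differentiated many times in the parameters. We first flatten its nodal surface as in \cite{Han}, and then use the parameter trick of \cite{Ang}.

\begin{lemma}\label{l:nodal}
For $(\eps,\xi)$ in a fixed neighborhood of $0$, the function $f_h$ is regular in $\xi$, and
\[
u\big(y,\theta,\,t(y,\theta)+\sigma\big)=y\,\sigma\,W(y,\theta,\sigma)\qquad(0\le y\le\tfrac12,\ |\sigma|\le\tfrac1{10}).
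\]
Here $|t|<1/20$, and $W$ is continuous and bounded below by a positive constant. The functions $t$ and $\partial_yt$ are regular in $(\eps,\xi,\theta)$. The function $W$ is regular in $(\eps,\xi,\theta,\log|\sigma|)$.
\end{lemma}

\begin{proof}
\step1 On the disc $|z|\le1$, or on the cylinder over it, let $\calY$ be the space of $t\in C^{1,\beta}$ with $(1-|z|^2)D^2t\in C^{0,\beta}$. It is an algebra that contains the reciprocals of its nonvanishing elements. Multiplication by $1-|z|^2$ is an isomorphism from $\calY$ onto the $C^{2,\beta}$ functions that vanish at $|z|=1$.

Fix an even $\chi\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ on $[-\frac18,\frac18]$. For small odd $t=t(z)\in\calY$ and small $\mu\in\R$, define
\[
\Xi(z,s)=\big(z,\ s+\chi(s)(t(z)+\mu s)\big),
\]
extended by the identity to $\bar B$. We seek $u=U\circ\Xi^{-1}$, where $U\in C^{2,\beta}(\bar B)$ is odd and vanishes on $\partial B\cup\{x_d=0\}$. Then \eqref{e:LS} becomes
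\begin{equation}\label{e:flat}
\big(\calL_h(U\circ\Xi^{-1})\big)\circ\Xi-N(U)-c\cdot Z=0,\qquad\int UZ=\xi .
\end{equation}
We add one more parameter $R\in SO(d-1)$, by replacing $(h,\xi)$ with $(h\circ R,R^{-1}\xi)$.

\step2 The left side of the first equation in \eqref{e:flat} is a regular map of $(U,t,c,\eps,\mu,R)$ into $C^{0,\beta}$. Indeed, by the chain rule its first term is a linear combination of $U$, $DU$, $D^2U$ and $\partial_sU\,D^2\Xi$. The coefficients are smooth functions of $\Xi$, $D\Xi$, $g\circ\Xi$ and $(Dg)\circ\Xi$. Their derivatives of order $j$ are controlled by $j+3$ derivatives of $h$. The only delicate product is $\partial_sU\,D^2t$. It is bounded and bilinear into $C^{0,\beta}$, because $\partial_sU$ vanishes at $|z|=1$.

As for the second term, $U\mapsto U/\phi$ is bounded and linear into $C^{0,\beta}$, by part 1 of Lemma \ref{l:ball}. Hence $N(U)=N(\phi)(U/\phi)^p$ is analytic near $U=\phi$.

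\step3 At $U=\phi$, with $t$, $c$, $\eps$, $\mu$ and $\xi$ zero, the linearization of \eqref{e:flat} is that of \eqref{e:LS} applied to
\[
\dot u=\dot U-\chi\,\dot t\,\partial_s\phi .
\]
The quotient $\partial_s\phi/(1-|z|^2)$ belongs to $\calY$ and is positive on $s=0$. So $(\dot U,\dot t)\mapsto\dot u$ is an isomorphism onto the odd $C^{2,\beta}$ functions vanishing on $\partial B$. Its inverse is determined by $\dot t=-(\dot u/\partial_s\phi)|_{s=0}$.

The implicit function theorem now gives $(U,t,c)$, regular in $(\eps,\xi,\mu,R)$. By local uniqueness in $H^1_0$, $U\circ\Xi^{-1}$ is the solution of \eqref{e:LS}. Its nodal surface is the graph of $t$, so $t$ does not depend on $\mu$. For $|s|\le1/10$, the parameter $\mu$ acts on $U$ by $s\mapsto(1+\mu)s$. The parameter $R$ acts on $U$ and $t$ by rotating $\theta$. Derivatives in $\mu$ and $R$ therefore yield the derivatives $s\partial_s$ and $\partial_\theta$. We obtain the lemma by setting $W=U/(ys)$ and recalling that $\nabla_\xi f_h=c$.
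\end{proof}

Let $t_0(\theta)=t(0,\theta)$. For $\eps=0$ the nodal surface is a hyperplane, and
\begin{equation}\label{e:phase}
t_0=-\xi\cdot\theta+O(|\xi|^2).
\end{equation}
Fix an even cutoff $\eta(s)\in C_c^\infty(-\frac1{20},\frac1{20})$ equal to $1$ near $0$. Put
\[
v(\theta,\sigma)=(\eta\,\partial_yu)\big(0,\theta,t_0(\theta)+\sigma\big),\qquad a(\xi,\theta,\tau)=\int v^2e^{-i\tau\sigma}\,d\sigma .
\]
Let $W_0>0$ be the value of $W$ when $\eps$, $\xi$, $y$ and $\sigma$ vanish. We write $\langle\tau\rangle=(1+|\tau|^2)^{1/2}$.

\begin{lemma}\label{l:symbol}
The function $\langle\tau\rangle^{2p+3}a$ is regular in $(\eps,\xi,\theta)$. At $\eps=0$ and $\xi=0$, $a$ does not depend on $\theta$, and
\[
\lim_{\tau\to\infty}\tau^{2p+3}a=a_*:=-8(p+1)\,\Gamma(p+1)^2\,W_0^{p+1}\cos\frac{\pi p}2 .
\]
\end{lemma}

The hypothesis that $p$ is not an odd integer is used only to ensure that $a_*\ne0$.

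\begin{proof}
We first study $b=\int ve^{-i\tau\sigma}d\sigma$, and we show that
\begin{equation}\label{e:b}
\langle\tau\rangle^{2p+2+l}\,\partial_\tau^lb\quad\text{is regular in }(\eps,\xi,\theta)\text{ for }l=0,1,2 .
\end{equation}
For $|\tau|\le1$ this follows from Lemma \ref{l:nodal}. Since $v$ is real, we may assume $\tau\ge1$. We again include $R$ among the parameters.

\step1 \emph{A test function.} Use the coordinates $(y,\theta,\sigma)$ with $\sigma=s-t_0(\theta)$. In them, $g$ is regular in all variables. Let $\sqrt g$ be the density of volume with respect to $dy\,d\theta\,d\sigma$. Put $Y=\tau y$ and expand the coefficients of $\calL_h$ at $y=0$:
\[
e^{i\tau\sigma}\calL_he^{-i\tau\sigma}\sim\sum_{l\ge0}\tau^{2-l}\mathcal D_l,\qquad\mathcal D_0=-g^{yy}\partial_Y^2+2ig^{y\sigma}\partial_Y+g^{\sigma\sigma}.
\]
The $\mathcal D_l$ are differential operators in $(Y,\theta,\sigma)$ whose coefficients are polynomials in $Y$. By ellipticity, the equation $\mathcal D_0e^{-qY}=0$ has a simple root $q(\theta,\sigma)$ with positive real part. Hence, for every polynomial $\tilde P$ in $Y$, there is a unique polynomial $P$ with $P(0)=0$ and $\mathcal D_0(e^{-qY}P)=e^{-qY}\tilde P$.

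Given $\psi\in C^\infty(S^{d-2})$, let $P_0=\eta\psi/(\sqrt g\,g^{yy})|_{y=0}$. Fix an integer $J\ge2p+5$. Solve successively for polynomials $P_1,\dots,P_J$, vanishing at $Y=0$, such that $\sum_{l\le j}\mathcal D_l(e^{-qY}P_{j-l})=0$ for $j\le J$. With a cutoff $\chi_1$ equal to $1$ near $0$ and supported in $y<1/2$, set
\[
A=\chi_1(y)\,e^{-qY}\sum_{j\le J}\tau^{-j}P_j .
\]
Then $\calL_h(e^{-i\tau\sigma}A)=\tau^{1-J}e^{-i\tau\sigma}A'$. For some $c>0$, both $A$ and $A'$ are $e^{-c\tau y}\norm\psi_{C^r}$ times functions that are regular in $(\eps,\xi,R,\sigma,\log\tau)$.

\step2 \emph{The bound.} Since $Z=0$ on the support of $A$, Green's formula gives
\begin{equation}\label{e:green}
\int b\,\psi\,d\theta=\iiint\big(N(u)A-\tau^{1-J}uA'\big)e^{-i\tau\sigma}\sqrt g\;d\sigma\,dy\,d\theta .
\end{equation}
Replace $\sigma$ by $\sigma+y\tilde t$, where $\tilde t=(t-t_0)/y$ is regular in the parameters. Now $u=y\sigma W$. The term containing $A'$, and its first two $\tau$-derivatives, are $\tau^{1-J}\norm\psi_{C^r}$ times regular functions. The other term is
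\begin{equation}\label{e:main}
\iint y^pe^{-i\tau y\tilde t}\int N(\sigma)\,G\,e^{-i\tau\sigma}\,d\sigma\,dy\,d\theta,\qquad G=W^p\cdot(A\sqrt g)(y,\theta,\sigma+y\tilde t).
\end{equation}
Fix an integer $j_0>p+1$. For any $G$ supported in $|\sigma|\le1$,
\begin{equation}\label{e:osc}
\Big|\int N(\sigma)Ge^{-i\tau\sigma}d\sigma\Big|\le C\tau^{-p-1}\max_{j\le j_0}\sup|(\sigma\partial_\sigma)^jG| .
\end{equation}
To see this, cut smoothly at $|\sigma|\sim L/\tau$ and integrate by parts $j_0$ times in the outer region. The inner and outer parts are $O(L^{p+1}\tau^{-p-1})$ and $O(L^{p+1-j_0}\tau^{-p-1})$. Take $L=1$.

Integrating $y^pe^{-c\tau y}$ in $y$ supplies a second factor $\tau^{-p-1}$. Parameter derivatives of \eqref{e:main} have the same form, with extra powers of $\tau y$ that the exponential absorbs. The same holds for $\tau\partial_\tau$, after writing $\tau\partial_\tau e^{-i\tau\sigma}=\sigma\partial_\sigma e^{-i\tau\sigma}$ and integrating by parts.

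So $\tau^{2p+2+l}\int\partial_\tau^lb\;\psi\,d\theta$ is $\norm\psi_{C^r}$ times a function that is regular in $(\eps,\xi,R)$. Derivatives in $R$ are $\theta$-derivatives of $b$. We have thus bounded all derivatives in $(\eps,\xi,\theta)$ in one fixed negative Sobolev space on $S^{d-2}$. Sobolev embedding gives \eqref{e:b}, with a larger $r$.

\step3 \emph{The leading term.} Let $\eps=0$, $\xi=0$ and $\psi=1$. Then $t=0$, and $b$ does not depend on $\theta$. At $y=\sigma=0$ we have $g^{yy}=q=1$. Rescale $(y,\sigma)$ by $1/\tau$ in \eqref{e:main}. Then $G\to W_0^pe^{-Y}$ locally uniformly, and the outer parts are uniformly small for large $L$. Hence
\[
\tau^{2p+2}b\to b_*=W_0^p\,\Gamma(p+1)\,\widehat N(1)=-2i\,W_0^p\,\Gamma(p+1)^2\cos\frac{\pi p}2 ,
\]
where $\widehat N$ is the distributional Fourier transform of $N$. Since $\partial_\tau^2b=O(\tau^{-2p-4})$, this relation may be differentiated: $\tau^{2p+3}\partial_\tau b\to-(2p+2)b_*$.

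\step4 \emph{Squaring.} We have
\[
a(\tau)=\frac1{2\pi}(b*b)(\tau)=\frac1\pi\int_{\tau'<\tau/2}b(\tau-\tau')\,b(\tau')\,d\tau' .
\]
In this range, $b(\tau-\tau')=b(\tau)-\tau'\partial_\tau b(\tau)+O(\tau'^2\tau^{-2p-4})$. Moreover $\int b=2\pi v(\theta,0)=0$, $\int\tau'b=-2\pi i\,\partial_\sigma v(\theta,0)$, and $\int\tau'^2|b|<\infty$. The tails $\tau'>\tau/2$ of the first two integrals contribute $O(\tau^{-4p-3})$ to $a$. Therefore
\[
a=2i\,\partial_\sigma v(\theta,0)\,\partial_\tau b+O(\tau^{-2p-4}).
\]
At $\eps=0$ and $\xi=0$ we have $\partial_\sigma v(\theta,0)=W_0$, which gives the limit. Every derivative of $b$ in $(\eps,\xi,\theta)$ also has integral zero. So the same estimate applies to each term of Leibniz's formula, and regularity follows.
\end{proof}

\subsection{Prescribing the Reduced Energy}

For a function $e$ on $D_\rho$, put $|e|_j=\sum_{l\le j}\Lambda^{-l}\norm e_{C^l(D_\rho)}$.

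\begin{lemma}\label{l:inverse}
Fix an integer $m\ge k+r$. Let $\rho$ be small, and then let $\eps$ be small. For every $\Lambda\ge1$, $h\in\eps\calK_\Lambda$ and real $e\in C^m(D_\rho)$, there is an even $\dot h$ with
\[
Df_h[\dot h]=e\ \text{ on }D_\rho,\qquad\norm{\dot h}_{C^{j-r}}\le C\Lambda^j|e|_j\quad(r\le j\le m).
\]
The constant $C$ is independent of $\Lambda$, $h$ and $e$.
\end{lemma}

\begin{proof}
Write $\xi=\rho\zeta$ with $|\zeta|<3$. For $\omega=|\omega|\theta\in\R^{d-1}$, define
\[
\Psi(\zeta,\omega)=-\rho^{-1}|\omega|\,t_0(\theta)\big|_{\xi=\rho\zeta},\qquad
I_AG(\zeta)=(2\pi)^{-\frac{d-1}2}\int e^{i\Psi}A(\zeta,\omega)G(\omega)\,d\omega .
\]
Let $\delta_0=\rho+\eps/\rho$. By \eqref{e:phase}, on $|\omega|=1$ the difference $\Psi-\zeta\cdot\omega$ is $\delta_0$ times a regular function, with constants independent of $\rho$. For $0\le j\le m$, let $H^j_\Lambda$ and $L^2_j$ be the spaces on $\R^{d-1}$ with norms
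\[
\sum_{l\le j}\Lambda^{-l}\norm{D^l\mu}_{L^2}\qquad\text{and}\qquad\norm{\langle\omega/\Lambda\rangle^jG}_{L^2}.
\]

\step1 For every real cutoff $\chi\in C_c^\infty(|\zeta|<3)$,
\begin{equation}\label{e:TT}
I_\chi I_\chi^*=\chi^2+O(\delta_0)\qquad\text{as operators on }H^j_\Lambda .
\end{equation}
We use Kuranishi's change of variables \cite{Hor}. Write $\Psi(\zeta,\omega)-\Psi(\zeta',\omega)=(\zeta-\zeta')\cdot\tilde\omega$, where $\tilde\omega$ is the mean of $\nabla_\zeta\Psi$ over the segment from $\zeta'$ to $\zeta$. The map $\omega\mapsto\tilde\omega$ is homogeneous and $C^1$-close to the identity. So $I_\chi I_\chi^*-\chi^2$ has kernel
\[
\delta_0\int e^{i(\zeta-\zeta')\cdot\tilde\omega}\,c(\zeta,\zeta',\tilde\omega)\,d\tilde\omega ,
\]
where $c$ is compactly supported and regular in $(\zeta,\zeta')$. Expand $c$ in a Fourier series in $(\zeta,\zeta')$. The operator becomes an absolutely convergent sum of bounded Fourier multipliers composed with bounded multiplications. This proves \eqref{e:TT} on $L^2$. Commuting with $\partial_\zeta$ replaces $c$ by $(\partial_\zeta+\partial_{\zeta'})c$, which costs at most a factor $\Lambda$. This proves it on $H^j_\Lambda$.

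\step2 Suppose $A$ is supported in $|\zeta|\le2$ and is regular in $\zeta$, uniformly in $\omega$. Then
\begin{equation}\label{e:bounded}
I_A:L^2_j\to H^j_\Lambda\quad\text{and}\quad I_A^*:H^j_\Lambda\to L^2_j\quad\text{are bounded, uniformly in $\Lambda$ and $\rho$.}
\end{equation}
For $j=0$, expand $A$ in a Fourier series in $\zeta$ and use Step 1. For $j>0$, note that $\Lambda^{-l}D_\zeta^l(e^{i\Psi}A)$ is $e^{i\Psi}\langle\omega/\Lambda\rangle^l$ times an amplitude bounded in $C^d_\zeta$. The Fourier series argument applies to such amplitudes, which gives the first bound.

For the second, when $|\omega|\ge\Lambda$ integrate by parts $j$ times in $\zeta$. Since $|\nabla_\zeta\Psi|\ge|\omega|/2$, each integration gains a factor $\Lambda/|\omega|$, and the case $j=0$ applies to the resulting terms. The same integrations by parts give the pointwise bound
\begin{equation}\label{e:pointwise}
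|D_\theta^l\,I_\chi^*\mu(\omega)|\le C\Lambda^l\langle\omega/\Lambda\rangle^{l-j}\norm\mu_{H^j_\Lambda}\qquad(l\le j).
\end{equation}

\step3 Let $\chi=1$ on $|\zeta|\le1$, with support in $|\zeta|\le2$. Put
\[
A(\zeta,\omega)=a_*^{-1}\tau^{2p+3}\,a(\rho\zeta,\theta,\tau),\qquad\tau=|\omega|/\rho .
\]
By Lemma \ref{l:symbol}, $A$ is the sum of a function $A_0(\omega)$ and $\rho+\eps$ times a regular function. Here $A_0$ is bounded. For each $\kappa>0$, $A_0\to1$ uniformly on $|\omega|\ge\kappa$ as $\rho\to0$. We use \eqref{e:TT} and \eqref{e:bounded}, together with \eqref{e:pointwise} on $|\omega|<\kappa\le1$. They show that $\mathcal E=I_{\chi A}I_\chi^*-\chi^2$ has norm at most
\[
C\Big(\delta_0+\kappa^{\frac{d-1}2}+\sup_{|\omega|\ge\kappa}|A_0-1|\Big)
\]
on each $H^j_\Lambda$ with $j\le m$. Choose $\kappa$, then $\rho$, then $\eps$, so that this is at most $1/2$.

Extend $e(\rho\,\cdot)$ from the unit ball to a function $\tilde e$ with $\norm{\tilde e}_{H^j_\Lambda}\le C|e|_j$ for $j\le m$. Let $\mu=(I+\mathcal E)^{-1}\tilde e$ and $G=I_\chi^*\mu$. Then $\norm\mu_{H^j_\Lambda}\le C|e|_j$, and $I_{\chi A}G=\tilde e$ on $|\zeta|\le1$.

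\step4 Define
\[
w(\theta,s)=\frac{\rho^{d-1}}{(2\pi)^{(d-1)/2}a_*}\int_0^\infty e^{-i\tau s}\,\tau^{2p+d+1}\,G(\rho\tau\theta)\,d\tau .
\]
If $r>2p+d+2$, then \eqref{e:pointwise} gives $\norm w_{C^{j-r}}\le C\Lambda^j|e|_j$. By Fubini's theorem and the substitution $\omega=\rho\tau\theta$,
\[
\iint(\eta\,\partial_yu)^2\big|_{y=0}\;w\,ds\,d\theta=I_{\chi A}G(\xi/\rho)=e(\xi)\qquad(\xi\in D_\rho).
\]
For $\dot h$ supported in $|s|<1/20$, formula \eqref{e:hadamard} reads $Df_h[\dot h]=-\iint\jmath_h\,(\partial_yu)^2\,\dot h\,ds\,d\theta$. The weight $\jmath_h$ is even, regular, bounded below by a positive constant, and independent of $\xi$. Since $(\partial_yu)^2$ is real and even, we may take $\dot h$ to be the even part of $-\eta^2\operatorname{Re}w/\jmath_h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:prescribe}]
Put $q=k+r$ and $m=40q$. Take $\rho$ and $\eps$ as in Lemma \ref{l:inverse}; $\eps$ may be as small as we wish. Let $\Lambda_0$ be large and $\Lambda_{n+1}=\Lambda_n^{3/2}$. Choose $\delta\in(0,1)$ with $\delta\norm\Upsilon_{C^0}\le\Lambda_0^{-10q}$. Starting from $h_0=0$, set
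\[
e_n=f_0+\delta\Upsilon-f_{h_n},\qquad h_{n+1}=h_n+S_{\Lambda_{n+1}}\dot h_n .
\]
Here $\dot h_n$ is the solution of $Df_{h_n}[\dot h_n]=e_n$ given by Lemma \ref{l:inverse} with $\Lambda=\Lambda_n$. We prove by induction that
\[
h_n\in\eps\calK_{\Lambda_n},\qquad\norm{e_n}_{C^0}\le\Lambda_n^{-10q}.
\]

Assume this up to index $n$. By Lemma \ref{l:nodal}, $|e_n|_m\le C$. By interpolation, $|e_n|_q\le C\Lambda_n^{-10q(1-1/40)}$. Hence
\[
\norm{\dot h_n}_{C^k}\le C\Lambda_n^{-8q},\qquad\norm{\dot h_n}_{C^{m-r}}\le C\Lambda_n^m .
\]
For large $\Lambda_0$ we have $\sum_{i\le n}\norm{\dot h_i}_{C^k}\le\eps$. So $h_{n+1}\in\eps\calK_{\Lambda_{n+1}}$ by \eqref{e:smoothing}. Since $f$ is $C^2$ in $h\in C^3$,
\begin{align*}
\norm{e_{n+1}}_{C^0}&\le C\norm{\dot h_n}_{C^k}^2+C\norm{\dot h_n-S_{\Lambda_{n+1}}\dot h_n}_{C^3}\\
&\le C\Lambda_n^{-16q}+C\Lambda_n^{m-\frac32(m-r-3)}\le C\Lambda_n^{-16q}.
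\end{align*}
For large $\Lambda_0$ this is at most $\Lambda_n^{-15q}=\Lambda_{n+1}^{-10q}$, which closes the induction. Thus $h_n\to h$ in $C^k$, with $\norm h_{C^k}\le A_k\eps$ and $f_h=f_0+\delta\Upsilon$ on $D_\rho$.
\end{proof}

\subsection{A Sequence with a Circle of Limit Points}

\begin{proof}[Proof of Theorem \ref{t:counter}]
We may assume that $k$ is large.

\step1 On $\Omega_h$ the normalized iterates satisfy $w_{n+1}=\calS_h(w_n)$ and $w_1=\calS_h(u_0)$, where
\[
\calS_h(u)=M[Tu]^{1/(p-1)}\,Tu .
\]
Pulled back to $B$, this map is $C^1$ in $(h,u)$. The derivative $\calS_0'(\phi)$ annihilates $\phi$ and equals $T'(\phi)$ on $\phi^\perp$. Let $\Pi$ be the orthogonal projection onto the span of the $\psi_i$ in the space of odd functions. By Lemma \ref{l:ball} and compactness, $\calS_0'(\phi)$ maps $\ker\Pi$ into itself with norm less than $1$.

Since $\partial_{\xi_i}u_{0,0}=\psi_i$, every odd function near $\phi$ can be written uniquely as $u_{h,\xi}+X$ with $\Pi X=0$ and $(\xi,X)$ small. We have
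\[
\norm{\calS_h(u_{h,\xi})-u_{h,\xi}}\le C\norm{\nabla E_h(u_{h,\xi})}\le C|\nabla f_h(\xi)| .
\]
So the coordinates $(\xi',X')$ of $\calS_h(u_{h,\xi}+X)$ satisfy
\[
u_{h,\xi'}-u_{h,\xi}+X'=\calS_0'(\phi)X+o(1)\norm X+O(|\nabla f_h(\xi)|),
\]
where $o(1)\to0$ as $(h,\xi,X)\to0$. Apply $\Pi$ and then $I-\Pi$. For small $(h,\xi,X)$ and a fixed $\kappa<1$, we get
\begin{equation}\label{e:normal}
|\xi'-\xi|\le\norm X+C|\nabla f_h(\xi)|,\qquad\norm{X'}\le\kappa\norm X+C|\nabla f_h(\xi)| .
\end{equation}

\step2 Take $\rho$ small enough for both \eqref{e:normal} and Proposition \ref{p:prescribe}. Let $\calC$ be the circle of radius $\rho/2$ about $0$ in the $(\xi_1,\xi_2)$-plane. Put $\ell=\operatorname{dist}(\xi,\calC)$ and $\vartheta=\arg(\xi_1+i\xi_2)$. Adapting the example in \cite{PdM}, choose a smooth $\Upsilon$ with
\[
\Upsilon=e^{-1/\ell}(2+\sin\Phi),\qquad\Phi=\ell^{-2}+\vartheta,\qquad\text{for }0<\ell\le\rho/4 .
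\]
It vanishes to infinite order on $\calC$. It has no critical point with $0<\ell\le\rho/4$, because $\partial_\vartheta\Upsilon=0$ forces $\cos\Phi=0$, and then $\partial_\ell\Upsilon>0$.

Fix $h$ and $\delta$ from Proposition \ref{p:prescribe}. We take $h$ so small that $\Omega_h$ is uniformly convex and \eqref{e:normal} applies.

\step3 Let $b(\ell)=e^{-3/(4\ell)}$ and $C_1=2/(1-\kappa)$. For small $\ell_*>0$, the terms $C|\nabla f_h|$ in \eqref{e:normal} are at most $b(\ell)$ when $\ell\le2\ell_*$. Take $u_0=u_{h,\xi_0}$ with $0<\ell_0\ll\ell_*$, and put $X_0=0$. For $n\ge1$ let $(\xi_n,X_n)$ be the coordinates of $w_n$. We claim that for all $n$,
\begin{equation}\label{e:trap}
0<\ell_n\le\ell_*,\qquad\norm{X_n}\le C_1b(\ell_n).
\end{equation}

Suppose this holds up to index $n$. By \eqref{e:normal},
\begin{equation}\label{e:slow}
|\xi_{n+1}-\xi_n|\le(C_1+1)\,b(\ell_n).
\end{equation}
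If $\ell_*$ is small, it follows that $\ell_{n+1}>0$ and that $b(\ell_{n+1})/b(\ell_n)$ is close to $1$. Hence
\[
\norm{X_{n+1}}\le(C_1-1)\,b(\ell_n)\le C_1b(\ell_{n+1}).
\]
Taylor's formula gives $E_h(u_{h,\xi}+X)=f_h(\xi)+O(|\nabla f_h|\,\norm X+\norm X^2)$. So for $1\le j\le n+1$,
\begin{equation}\label{e:energy}
E_h(w_j)-f_0=\delta e^{-1/\ell_j}\big(2+\sin\Phi_j+O(\delta^{-1}e^{-1/(2\ell_j)})\big).
\end{equation}
For small $\ell_*$ the error term is at most $1/10$. Since $E_h(w_j)$ is nonincreasing, $e^{-1/\ell_{n+1}}\le4e^{-1/\ell_1}$. Thus $\ell_{n+1}\le\ell_*$ if $\ell_0$ was chosen small enough. This proves \eqref{e:trap}.

\step4 By Proposition \ref{p:basic}, $(u_n)$ and $(w_n)$ have the same limit points, and these are solutions. By local uniqueness in \eqref{e:LS}, each has the form $u_{h,\xi}$ with $\nabla f_h(\xi)=0$. Steps 2 and 3 then give $\xi\in\calC$. So $\ell_n\to0$ and $X_n\to0$.

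Suppose some point of $\calC$ is not a limit point of $(\xi_n)$. For large $n$ we can then use a single bounded branch of $\vartheta$. We have $\Phi_n\to\infty$, and $\Phi_{n+1}-\Phi_n\to0$ by \eqref{e:slow}. For a large integer $j$, let $n<n'$ be the first indices at which $\Phi$ exceeds $2\pi j-\frac\pi2$ and $2\pi j+\frac\pi2$, respectively.

As $j\to\infty$, $\sin\Phi_n\to-1$ and $\sin\Phi_{n'}\to1$. Also $\ell_{n'}^{-2}-\ell_n^{-2}$ stays bounded, so $\ell_{n'}^{-1}-\ell_n^{-1}\to0$. By \eqref{e:energy},
\[
\frac{E_h(w_{n'})-f_0}{E_h(w_n)-f_0}\to3 ,
\]
with numerator and denominator positive. This contradicts the monotonicity of the energy. The limit set is therefore the whole circle $\{u_{h,\xi}:\xi\in\calC\}$. Undoing the scaling gives the theorem on $\sqrt\lambda\,\Omega_h$.
\end{proof}

\section{Discussion}\label{s:disc}

The question in \cite{OSSS} of whether the iterates are Cauchy has a positive answer off the hypersurface $\Sigma$, on every bounded domain. It has a negative answer in general, even on convex domains. By the proof of Corollary \ref{c:conv}, the inequality \eqref{e:loj} fails at each solution on the circle in Theorem \ref{t:counter}. So for $d\ge3$ the hypotheses of Proposition \ref{p:loj} cannot be dropped either.

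Three questions remain open. First, we do not know whether data on $\Sigma$ always converge when $d=2$ and $p$ is not an odd integer. Our construction needs two rotation parameters, and the disc provides only one. Second, our domains have any prescribed finite smoothness, but we have not constructed one of class $C^\infty$. Third, Theorem \ref{t:global} shows that the generic limit has one sign, but it does not identify that limit as a ground state when there are several positive solutions.

\end{document}
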